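\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Geodesic embeddings of hyperbolic 3-manifolds\\ with trace field of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct hyperbolic 3-manifolds whose invariant trace field has degree $3$ and which
embed as totally geodesic hypersurfaces in hyperbolic 4-manifolds of finite volume.
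This settles a problem raised by Kolpakov, Reid and Riolo, who noted that no example
with a field of odd degree was known.

Our closed examples are arithmetic, contain no closed totally geodesic surface, and are
tessellated by regular tetrahedra and octahedra. Our cusped examples are non-arithmetic and
fall into infinitely many commensurability classes. With icosahedra in place of octahedra
we get a closed hyperbolic 4-manifold containing a totally geodesic 3-manifold whose
invariant trace field is not preserved by complex conjugation.
\end{abstract}

\section{Definition and statements}\label{statements:section}

This paper deals with the problem of deciding which hyperbolic 3-manifolds are totally
geodesic hypersurfaces of hyperbolic 4-manifolds. We define two classes $\calS_4$ and
$\calS_5$ of closed 3-manifolds, we compute their arithmetic invariants, and we show that
their elements are such hypersurfaces. We then adapt the construction to cusped manifolds.
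In particular we answer, both in the closed and in the cusped case, the question left open
in~\cite{KRR} of whether such a hypersurface can have an invariant trace field of odd degree.

\paragraph{Definition of $\calS_r$}
Hyperbolic manifolds are understood to be connected, orientable, complete and of finite volume.
A hyperbolic 3-manifold \emph{embeds geodesically} if it is isometric to an embedded totally
geodesic hypersurface of a hyperbolic 4-manifold. Our definition rests on the following
fact, proved in Section~\ref{tess:section}.

\begin{prop}\label{tess:prop}
For $r=4$ (respectively, $r=5$) there is a face-to-face tessellation of $\HH^3$ by compact
regular tetrahedra and octahedra (respectively, icosahedra) such that each edge lies in four
tetrahedra and in one cell of the other type. It is invariant under a cocompact lattice
$\Lambda_r$ generated by two rotations, of orders $3$ and $2$.
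\end{prop}

\noindent
For $r\in\{4,5\}$ we set
\[
\calS_r=\big\{\HH^3/\Delta\ :\ \Delta\ \text{a torsion-free subgroup of finite index in}\ \Lambda_r\big\}.
\]

\paragraph{Closed manifolds}
The \emph{invariant trace field} of a lattice $\Delta<\PSL_2(\C)$ is the field generated by the
numbers $\tr^2\gamma$ for $\gamma\in\Delta$. It is a non-real number field, and it depends only on
the commensurability class of $\Delta$, see~\cite[Chapter~3]{MR}. If it is preserved by
complex conjugation then its degree is even. The next theorem is established in
Sections~\ref{tess:section} and~\ref{roof:section}.

\begin{teo}\label{closed:teo}
Let $M\in\calS_r$. Then:
\begin{enumerate}
\item\label{embed:item} $M$ embeds geodesically, and for $r=5$ it does so in a closed $4$-manifold;
\item\label{field:item} The invariant trace field of $M$ is generated by a non-real root of
\[
y(y-2)^2=4\cos^2(\pi/r).
\]
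For $r=4$ it is a cubic field of discriminant $-44$, and for $r=5$ it is a cubic extension of
$\Q(\sqrt5)$. In neither case is it preserved by complex conjugation;
\item\label{arith:item} $M$ is arithmetic and contains no closed immersed totally geodesic surface.
\end{enumerate}
\end{teo}

Point~(\ref{embed:item}) is an instance of a general criterion, proved in Section~\ref{roof:section}.

\begin{teo}\label{criterion:teo}
Let $M$ be a closed hyperbolic $3$-manifold triangulated by geodesic tetrahedra. Suppose that
one can assign a radius $R_u\geqslant 0$ to each vertex $u$ so that the length $\ell$ of any edge
with ends $u,u'$ satisfies
\[
\cosh\ell=\cosh R_u\cdot\cosh R_{u'}.
\]
Then $M$ embeds geodesically. If all the radii are positive, it does so in a closed $4$-manifold.
\end{teo}

\paragraph{Cusped manifolds}
The construction also makes sense for $r=\infty$, where the tetrahedra become truncated and
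a geodesic boundary appears. Closing up this boundary in different ways, we prove the
following in Sections~\ref{boundary:section} and~\ref{classes:section}.

\begin{teo}\label{cusped:teo}
Let $k$ be the cubic field of discriminant $-76$ generated by a non-real root of $z^3-2z-2$.
There exist infinitely many pairwise non-commensurable cusped hyperbolic $3$-manifolds that
have invariant trace field $k$ and embed geodesically.
\end{teo}

\paragraph{Known embeddings}
Many 3-manifolds were already known to embed geodesically. These include the geometric
boundaries of Long and Reid~\cite{LR}, and the manifolds tessellated by right-angled dodecahedra or
ideal octahedra~\cite{Ma}, or by regular ideal tetrahedra~\cite{Sl}. Up to finite covers, they
also include the arithmetic manifolds of simplest type~\cite{KReS} and many gluings of
arithmetic pieces~\cite{KRiS}. On the other hand, the elements of $\calS_r$ are of type III in
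the terminology of~\cite{BBKS}, where it is shown that such manifolds are never hypersurfaces of
arithmetic ones. More generally, the following restriction explains why the case of odd degree
was out of reach of the earlier methods.

\begin{prop}\label{ambient:prop}
If $M$ embeds geodesically in a $4$-manifold whose adjoint trace field $F$ is totally real,
then the invariant trace field of $M$ is preserved by complex conjugation.
\end{prop}

\begin{proof}
By a theorem of Vinberg, recalled in~\cite[Section~1]{EM}, the fundamental group of the 4-manifold
is contained in the group of $F$-points of the special orthogonal group of a quadratic form over $F$.
Let $\gamma\in\pi_1(M)$ have squared trace $y$ in $\PSL_2(\C)$. Its traces on $\R^{4,1}$ and on
$\mathfrak{so}(4,1)$ are $|y|+1$ and $y+\bar y+|y|-2$, so $y+\bar y$ and $y\bar y$ belong to $F$.
Suppose $y\notin\R$, and let $\psi$ be an automorphism of $\C$ fixing $y$. Then $y$ and
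$\psi(\bar y)$ are the roots of a real quadratic polynomial, so $\psi(\bar y)=\bar y$.
Hence $\bar y\in\Q(y)$.
\end{proof}

Arithmetic 4-manifolds, and all those obtained by gluing arithmetic pieces, are pseudo-arithmetic
in the sense of Emery and Mila~\cite{EM}, so their adjoint trace field is totally real.
Hyperbolic 4-manifolds that are not pseudo-arithmetic were found only recently, by
Kolpakov~\cite{Ko}, using Coxeter polytopes. We do not use his examples.

\paragraph{Origin of the method}
Our starting point is the way Frigerio, Martelli and Petronio~\cite{FMP} construct their
hyperbolic structures. They use two kinds of highly symmetric blocks, glued so that a single
dihedral angle equation remains, and they solve it by monotonicity. The resulting angles
need not be rational multiples of $\pi$, and this is the source of our cubic fields.
What we add is that blocks of this sort carry a right-angled 4-dimensional roof, whatever the value of
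the parameter.

Placing a right-angled polytope over each cell of a tessellation is an idea taken
from~\cite{Ma,Sl}, and our roofs are close relatives of the truncated orthoschemes of~\cite{IH}.
The twists of Section~\ref{classes:section} are in the spirit of~\cite{GPS,Mila}, and we use
congruence subgroups to remove self-intersections as in~\cite{Mi}.
We claim no novelty for Proposition~\ref{tess:prop}: the $\Lambda_r$ are two-generator groups
of the kind studied in~\cite{GMMR,HMR}, and we recall tessellations with a snub
vertex figure from informal discussions of uniform honeycombs.

Only two fields of odd degree arise below, and the corresponding 4-manifolds are non-compact.
So the following is left open.

\begin{quest}
Do infinitely many fields of odd degree occur? Does one of them occur in a closed $4$-manifold?
\end{quest}

\section{Tessellations and trace fields}\label{tess:section}

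We prove here Proposition~\ref{tess:prop} and points~(\ref{field:item}) and~(\ref{arith:item}) of
Theorem~\ref{closed:teo}. In view of Theorem~\ref{cusped:teo} we let $r$ vary in $\{4,5,\infty\}$.
We set $\kappa=2\cos(\pi/r)$, so $\kappa$ is $\sqrt2$, $(1+\sqrt5)/2$ or $2$.

\paragraph{Geometric tetrahedra}
We view $\HH^n$ as the set of future time-like rays in $\R^{n,1}$. We describe two adjacent
tetrahedra $T$ and $P$, depending on an angle $\alpha$, and we attach a vector of $\R^{3,1}$ to
each of their vertices.
\begin{itemize}
\item Let $r\in\{4,5\}$ and $\pi/3<\alpha<\arccos(1/3)$. Let $T$ be the compact regular tetrahedron
with dihedral angle $\alpha$, and let $c$ be the hyperbolic cosine of its edge length. Represent its
vertices by vectors $v_0,\ldots,v_3$ with $\pr{v_i}{v_i}=-1/c$. Attach to the face $v_1v_2v_3$ a
regular octahedron if $r=4$, or a regular icosahedron if $r=5$, and let $P$ be the cone over this face
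from the centre of the attached polyhedron. Represent the centre by the vector $o$ with
$\pr o{v_i}=-1$ for $i=1,2,3$.

If $R$ is the circumradius and $\varphi$ is the angle subtended by an edge at the centre, then
$c=\cosh^2R-\sinh^2R\cos\varphi$ and $\pr oo=-c/\cosh^2R$. The angle $\varphi$ is right for $r=4$
and acute for $r=5$. So $\pr oo=-1$ for $r=4$, and $-1<\pr oo<0$ for $r=5$.

\item Let $r=\infty$ and $0<\alpha<\pi/3$. Let $T$ be the regular truncated tetrahedron with dihedral
angle $\alpha$, as in~\cite{FMP}, and let $c$ be the hyperbolic cosine of the length of its internal
edges. Let $v_0,\ldots,v_3$ be the outward normals of the truncation planes, with $\pr{v_i}{v_i}=1/c$.
Let $\mathbf n$ be the outward unit normal of the face $v_1v_2v_3$, and set
\[
o=\frac{c}{2c-1}\,(v_1+v_2+v_3)+\sqrt{c+\frac{3c}{2c-1}}\ \mathbf n .
\]
Then $\pr oo=c$ and $\pr o{v_i}=-1$ for $i=1,2,3$. Let $P$ be the truncated tetrahedron
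determined by $o,v_1,v_2,v_3$. The planes $o^\perp$ and $v_i^\perp$ are tangent at infinity, so the
edge $ov_i$ reduces to an ideal point, represented by the light-like vector $o+cv_i$.
\end{itemize}
In all cases
\begin{equation}\label{product:eq}
\pr u{u'}=-1\quad\text{if $u,u'$ are distinct vertex vectors of $T$, or of $P$.}
\end{equation}

The dihedral angle of $P$ is $2\pi/r$ along the edges $ov_i$, and it is some acute angle $\beta$
along the other three. The links of $v_1$ in $T$ and in $P$ are two triangles, spherical for
$r<\infty$ and hyperbolic for $r=\infty$, with a common side of some length $b$. The first one is
equilateral with angles $\alpha$. The second one has angles $\beta,\beta,2\pi/r$, the last being
opposite to the common side. Cutting both triangles in half we find that $\cos(b/2)$,
or $\cosh(b/2)$ in the hyperbolic case, equals both $\cos(\alpha/2)/\sin\alpha$ and
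$\cos(\pi/r)/\sin\beta$. Therefore
\begin{equation}\label{beta:eq}
\sin\beta=\kappa\,\sin(\alpha/2).
\end{equation}

\paragraph{Consistency}
The only equation to be solved is
\begin{equation}\label{angle:eq}
4\alpha+2\beta=2\pi .
\end{equation}
If $\zeta=2\cos(\alpha/2)$ then $\sin2\alpha=(\zeta^3-2\zeta)\sin(\alpha/2)$. So for
$\pi/4<\alpha<\pi/2$ equation~(\ref{angle:eq}) is equivalent, by~(\ref{beta:eq}), to
$\zeta^3-2\zeta=\kappa$. The function $\zeta^3-2\zeta$ decreases as $\alpha$ increases, and at
$\alpha=\pi/4,\ \pi/3,\ \arccos(1/3)$ it has values $2.61\ldots,\ \sqrt3,\ 1.08\ldots$ respectively.
So for each $r$ there is a solution $\alpha$ in the required range, and we fix it from now on.

The bipyramid $T\cup P$ is convex, since $\alpha+\beta<\pi$. Let $D$ be the third of it having
vertices $o,v_0,v_1,v_2$. The dihedral angles of $D$ are as follows:
\begin{center}
\begin{tabular}{c||c|c|c|c}
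edge & $ov_0$ & $ov_1,\ ov_2$ & $v_0v_1,\ v_0v_2$ & $v_1v_2$\\ \hline
angle & $2\pi/3$ & $\pi/r$ & $\alpha/2$ & $\alpha+\beta$
\end{tabular}
\end{center}
We pair the faces of $D$ using three rotations:
\begin{itemize}
\item $\rho$ fixes $o$ and $v_0$, permutes $v_1,v_2,v_3$ cyclically, and maps the face $ov_0v_1$ to $ov_0v_2$;
\item $\sigma$ is the half-turn which maps the face $ov_1v_2$ to itself, fixing $o$ and exchanging $v_1$ and $v_2$;
\item $\tau$ is the half-turn which maps the face $v_0v_1v_2$ to itself, fixing $v_1$ and exchanging $v_0$ and $v_2$.
\end{itemize}
The edge $ov_0$ forms a cycle with total angle $2\pi/3$. The edges $ov_1$ and $ov_2$ form a cycle with
total angle $2\pi/r$ and cycle transformation $\sigma\rho$. The remaining cycle, written with oriented edges, is
\[
v_1v_2\ \stackrel{\tau}{\longmapsto}\ v_1v_0\ \stackrel{\rho}{\longmapsto}\ v_2v_0\
\stackrel{\tau}{\longmapsto}\ v_0v_2\ \stackrel{\rho^{-1}}{\longmapsto}\ v_0v_1\
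\stackrel{\tau}{\longmapsto}\ v_2v_1\ \stackrel{\sigma}{\longmapsto}\ v_1v_2 .
\]
Its total angle is $4\alpha+2\beta=2\pi$ and its transformation fixes $v_1$ and $v_2$. So this
transformation is the identity, that is
\begin{equation}\label{sigma:eq}
\sigma=\tau\rho^{-1}\tau\rho\tau .
\end{equation}
We define $\Lambda_r$ as the group generated by $\rho$ and $\tau$.

\paragraph{Completeness}
For $r\in\{4,5\}$ the tetrahedron $D$ is compact, so by Poincar\'e's polyhedron theorem~\cite{EP}
the group $\Lambda_r$ is discrete with fundamental domain $D$. The translates of $T$ and $P$
then tessellate $\HH^3$ face to face, and the translates of $P$ assemble into regular octahedra or
icosahedra. The last cycle above shows that four tetrahedra and one other cell surround each edge.
Proposition~\ref{tess:prop} is proved.

For $r=\infty$ we add to the face pairings the reflections in the truncation faces of $D$, which are
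orthogonal to the other faces. The pairings match the vectors $o+cv_1$ and $o+cv_2$, and hence
horoballs at the two ideal vertices of $D$. So $\sigma\rho$ is parabolic and Poincar\'e's theorem
applies again. It follows that the $\Lambda_\infty$-translates of $T$ and $P$ tessellate a convex set
$C\subset\HH^3$, and that $C/\Lambda_\infty$ has finite volume. The boundary of $C$ consists of the
pairwise disjoint planes $u^\perp$, where $u$ runs over the orbits of $v_0$ and of $o$.

In all three cases the face pairings permute the vertex vectors of the faces they pair. So each vertex
of the tessellation carries a well-defined vector.

\paragraph{Trace fields}
Lift $\rho$ and $\tau$ to $\mathrm{SL}_2(\C)$ so that $\tr\rho=1$, and set $z=\tr(\rho\tau)$ and $y=z^2$.
Since $\rho^{-1}=1-\rho$ and $\tau^2=-1$, we have
\[
\tr(\rho\tau\rho^{-1}\tau\rho\tau)=\tr\big(-\rho^2\tau-(\rho\tau)^3\big)=2z-z^3 .
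\]
By~(\ref{sigma:eq}) this number is $\pm\tr(\sigma\rho)=\pm\kappa$. Changing the sign of $\tau$ if necessary, we get
\begin{equation}\label{z:eq}
z^3-2z=\kappa,\qquad y(y-2)^2=\kappa^2 .
\end{equation}
The trace of a word in $\rho$ and $\tau$ is an integer polynomial in $z$, even or odd according to the
parity of the number of $\tau$'s. So all the squared traces belong to $\Z[y]$.

Let $r\in\{4,5\}$. The invariant trace field of $\Lambda_r$ is then $\Q(y)$, and $y$ is not real
because $\Lambda_r$ is a lattice. Set $k_0=\Q(\kappa^2)$, which is $\Q$ or $\Q(\sqrt5)$. The polynomial
$y^3-4y^2+4y-\kappa^2$ is irreducible over $k_0$. For $r=4$ it is an Eisenstein polynomial, of
discriminant $-44$. For $r=5$ it reduces modulo $2$ to $y^3-\kappa^2$, which has no root in $\F_4$.
So $[\Q(y):k_0]=3$, and complex conjugation, which fixes $k_0$ and has order $2$, cannot preserve $\Q(y)$.
This proves Theorem~\ref{closed:teo}-(\ref{field:item}).

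\paragraph{Arithmeticity}
A lattice in $\PSL_2(\C)$ is arithmetic if and only if its traces are algebraic integers, its invariant
trace field has exactly one complex place, and its invariant quaternion algebra is ramified at all real
places~\cite[Theorem~8.3.2]{MR}. We check these conditions for $r\in\{4,5\}$. The first one is clear
from~(\ref{z:eq}).

The equation $y(y-2)^2=t$ has three real roots for $0<t<32/27$ and one for $t>32/27$. Now
$\kappa^2>32/27$, while for $r=5$ the other conjugate of $\kappa^2$ is $0.38\ldots$, so the second
condition holds.

The invariant algebra is generated by the squares of the elements of $\Lambda_r$. It contains $\rho$ and
$(\rho\tau)^2=z\rho\tau-1$, hence $z\tau$. The elements $2\rho-1$ and $z(\rho\tau-\tau\rho)$ anticommute and
have squares $-3$ and $y(y-3)$. All the conjugates of $\kappa^2$ lie in $(0,3)$, so all the real conjugates
of $y$ lie in $(0,3)$. Both squares are therefore negative at each real place, whence the third condition.

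If some $M\in\calS_r$ contained a closed totally geodesic surface, the square of some element of $\Lambda_r$
would have a real trace greater than $2$. This trace would belong to $\Q(y)\cap\R=k_0$. But there is a real
place which is the identity on $k_0$, and the algebra is ramified there, so the trace lies in $[-2,2]$.
This contradiction proves Theorem~\ref{closed:teo}-(\ref{arith:item}).

\section{Roofs and closed manifolds}\label{roof:section}

In this section we show that condition~(\ref{product:eq}) allows one to raise a right-angled
4-dimensional polyhedron over a tessellation. We deduce Theorem~\ref{criterion:teo} and
Theorem~\ref{closed:teo}-(\ref{embed:item}).

\paragraph{Blocks}
For $u\in\R^{3,1}$ we set $d(u)=1+\pr uu$. Consider a basis $u_0,\ldots,u_3$ of $\R^{3,1}$ such that
$\pr{u_i}{u_j}=-1$ for $i\neq j$ and $0\leqslant d(u_i)\neq1$ for all $i$. The associated \emph{block}
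is the set of points of $\HH^3$ represented by the vectors $x=\sum\lambda_iu_i$ with $\lambda_i\geqslant0$
and $\pr x{u_i}\leqslant0$ for all $i$, and we assume it is non-empty. It is a tetrahedron in which $u_i$ is an
ordinary vertex if $d(u_i)<1$, and a truncated one if $d(u_i)>1$. Both $T$ and $P$ are blocks.

Let $C$ be either $\HH^3$ or a convex subset of $\HH^3$ bounded by disjoint planes. Suppose that $C$ has
a locally finite face-to-face tessellation by blocks, that each vertex carries the same vector in all the
blocks containing it, and that $\partial C$ is the union of the truncation triangles. On the cone over each
block we define
\[
h(x)=\min_i\big(-\pr x{u_i}\big).
\]
Write $\R^{4,1}=\R^{3,1}\oplus\R e$, where $e$ is a unit vector orthogonal to $\R^{3,1}$, and identify $\HH^3$
with the hyperplane $\Pi=e^\perp$ of $\HH^4$. Let $Q$ be the set of points of $\HH^4$ represented by the
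vectors $x+te$, where $x$ represents a point of $C$ and $0\leqslant t\leqslant h(x)$. We call
\emph{facets} and \emph{ridges} the faces of codimension $1$ and $2$.

\begin{lemma}\label{roof:lem}
The function $h$ is well-defined and concave, and $Q$ is a convex polyhedron with a locally finite family
of facets. These are the base $C$ and one facet $F_u\subset(u+e)^\perp$ for each vertex vector $u$ with
$d(u)>0$. Moreover:
\begin{enumerate}
\item $F_u$ lies over the blocks having $u$ as a vertex, and if $F_u$ and $F_{u'}$ share a ridge then they are orthogonal;
\item $F_u$ meets $C$ only if $d(u)>1$. In this case the intersection is the plane $u^\perp\subset\partial C$,
which meets no other facet;
\item The part of $Q$ over a block has finite volume. It is compact if $0<d(u)<1$ for the four vertices of the block.
\end{enumerate}
\end{lemma}

\begin{proof}
In a given block normalize $x$ so that $\sum\lambda_i=1$, and set $m=\max_i\lambda_id(u_i)$. We have
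\[
-\pr x{u_i}=1-\lambda_id(u_i),\qquad h(x)=1-m,\qquad
\pr xx=\sum_i\lambda_i^2d(u_i)-1\leqslant m-1 .
\]
In particular $0\leqslant m\leqslant1$, and $m=1$ precisely on the truncation triangles. At most one $d(u_i)$
vanishes, because two unit time-like vectors with product $-1$ are equal. So $m=0$ only at a vertex with $d=0$.

If $m>0$, the minimum defining $h(x)$ is attained only at indices $i$ with $\lambda_i>0$. The corresponding
vectors are vertices of all the blocks containing $x$. So $h$ is well-defined and continuous, and near $x$
it is the minimum of the linear functions $-\pr{\cdot}{u_i}$ with $\lambda_i>0$. Thus $h$ is locally concave
away from a discrete set of rays, and hence it is concave on the convex cone over $C$. It vanishes
precisely on $\partial C$. The function $-\pr\cdot u$ is minimal on an open subset of a block with vertex $u$
if and only if $d(u)>0$. This gives the list of facets, the first assertion of point~1, and point~2.

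The local description of $h$ also shows that if $F_u$ and $F_{u'}$ share a ridge then $u$ and $u'$ are
vertices of one block. So $\pr{u+e}{u'+e}=0$, and point~1 is proved.

For $0\leqslant t\leqslant h(x)$ we have
\[
\pr{x+te}{x+te}\leqslant m-1+(1-m)^2=-m(1-m)\leqslant 0 .
\]
So the part of $Q$ over a block is the convex hull of finitely many points of $\HH^4\cup\partial\HH^4$.
If $0<d(u_i)<1$ for all $i$ then $0<m<1$, and none of these points is ideal. This proves point~3.
\end{proof}

\paragraph{Embeddings}
We now prove Theorem~\ref{criterion:teo}. Let $M=\HH^3/\Delta$. Lift the triangulation to $\HH^3$ and represent
each vertex by the future vector $u$ with $\pr uu=-1/\cosh^2R_u$. Then $d(u)=\tanh^2R_u<1$, and the assumption on
the edge lengths says that all the tetrahedra are blocks.

By Lemma~\ref{roof:lem} the polyhedron $Q$ is right-angled, and its base $\Pi$ is disjoint from the other facets.
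So the group $W$ generated by the reflections in the facets of $Q$ is discrete with fundamental domain $Q$,
see~\cite{Vi2}. The group $\Delta$, extended so as to fix $e$, preserves $Q$ and normalizes $W$. Therefore
$W\rtimes\Delta$ is discrete with quotient $Q/\Delta$. It is a lattice, and it is cocompact if all the radii are positive.

By Selberg's lemma this lattice has a torsion-free orientation-preserving normal subgroup of finite index.
Let $W_0$ be its intersection with $W$. Since $W_0$ and $\Delta$ are torsion-free, so is $W_0\rtimes\Delta$, and
$N=\HH^4/(W_0\rtimes\Delta)$ is a hyperbolic 4-manifold. The facet $\Pi$ contains no ridges, so its translates are
pairwise disjoint or equal. The only non-trivial element of $W$ preserving $\Pi$ is the reflection in $\Pi$,
which is not in $W_0$. So the stabilizer of $\Pi$ in $W_0\rtimes\Delta$ is $\Delta$, and $M=\Pi/\Delta$ embeds in $N$.
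Theorem~\ref{criterion:teo} is proved.

A manifold in $\calS_r$ is triangulated by copies of $T$ and $P$. By~(\ref{product:eq}) the criterion applies,
with radii defined by $\cosh^2R_u=-1/\pr uu$. For $r=5$ these radii are all positive, whence
Theorem~\ref{closed:teo}-(\ref{embed:item}).

\section{Geodesic boundary and folding}\label{boundary:section}

From now on $r=\infty$, and $C$ is the convex set found in Section~\ref{tess:section}. The roof $Q$ over $C$
meets its base along $\partial C$, at angles that do not allow us to reflect. We show here that a second roof,
placed below $C$, completes these angles to right ones. We then obtain a lattice $\Gamma$ in which $\Pi$ crosses
the tiles diagonally. We denote by $s_x$ the reflection in $x^\perp$.

\paragraph{An extra symmetry}
Let $\Sigma$ be the boundary plane $o^\perp$ of $C$. Its stabilizer in $\Lambda_\infty$ is
$\Theta=\langle\rho,\sigma\rangle$, the rotation group of a regular tessellation of $\Sigma$ by ideal triangles.
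We identify the group of orientation-preserving isometries of $\Pi$ with $\PGL_2(\C)$ so that $\Theta=\PSL_2(\Z)$.
By~(\ref{z:eq}) the field $k=\Q(z)$ is generated by a root of the Eisenstein polynomial $z^3-2z-2$, whose discriminant
is $-76$. The $k$-algebra generated by $\rho$ and $\tau$ has dimension $4$ and contains $M_2(\Q)$, so it is $M_2(k)$.

Let $\iota$ be the half-turn about the common perpendicular of the axes of $\rho$ and $\tau$. It is represented by
the matrix $\rho\tau-\tau\rho$, and it conjugates $\rho$ and $\tau$ to their inverses. So $\iota$ normalizes
$\Lambda_\infty$, and
\[
\Lambda^+=\langle\Lambda_\infty,\iota\rangle<\PGL_2(k).
\]
Since $C/\Lambda_\infty$ has finite volume and totally geodesic boundary, $C$ is the convex hull of the limit set
of $\Lambda_\infty$. So $\iota$ preserves $C$. The axis of $\rho$ meets $\partial C$ in two points, lying on
$v_0^\perp$ and $o^\perp$, and $\iota$ reverses this axis. So $\iota$ exchanges these two planes, and comparing
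norms we get $\iota(v_0)=o/c$. In particular, $\Lambda^+$ is transitive on the boundary planes of $C$.

\paragraph{A right-angled polyhedron}
We let $\Lambda^+$ act on $\R^{4,1}$, with $\Lambda_\infty$ fixing $e$ and $\iota(e)=-e$, and we set
\[
X=Q\cup\iota(Q).
\]
This polyhedron is $\Lambda^+$-invariant and $X/\Lambda^+$ has finite volume. It is convex, being the region
between the graphs of a concave and a convex function. The two facets meeting along $\Sigma$ are $K=F_o$ and
$\iota(F_{v_0})$. Their outward unit normals are
\[
\nu=\frac{o+e}{\sqrt{c+1}}\qquad\text{and}\qquad n=\frac{o-ce}{\sqrt{c(c+1)}} ,
\]
which are orthogonal because $\pr oo=c$. Together with Lemma~\ref{roof:lem}, this shows that $X$ is right-angled.
We record that
\begin{equation}\label{e:eq}
e=\frac{\nu-\sqrt c\,n}{\sqrt{c+1}},\qquad\qquad \pr e{s_ne}=\frac{1-c}{1+c}.
\end{equation}

There are two $\Lambda^+$-orbits of facets, those of $K$ and of $F_{v_0}$. No two facets in the orbit of $K$ are
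adjacent, because each block has at most one vertex in the orbit of $o$. Let $W$ be the group generated by the
reflections in the facets of the other orbit. Then $Y=W\cdot X$ is convex and bounded by disjoint hyperplanes,
which are permuted transitively by $W\rtimes\Lambda^+$. The stabilizer of the hyperplane $\calK=\nu^\perp$ is
$W_K\rtimes\Theta$, where $W_K$ is generated by the reflections in the facets adjacent to $K$.

\paragraph{Folding}
We will use twice the following standard fact, see~\cite[2.10.B]{GPS}.

\begin{lemma}\label{fold:lem}
Let $Z\subset\HH^4$ be a convex set bounded by disjoint hyperplanes, and let $G$ be a discrete group preserving
$Z$ such that $Z/G$ has finite volume. For one boundary hyperplane in each $G$-orbit choose an isometric involution
which preserves it, exchanges its sides, and normalizes its stabilizer in $G$. Then $G$ and these involutions
generate a lattice. The translates of $Z$ under this lattice tessellate $\HH^4$, and the stabilizer of $Z$ is $G$.
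\end{lemma}

\begin{proof}
The involutions glue each boundary component of $Z/G$ to itself, giving a hyperbolic orbifold. We only need to
check that it is complete. A horospherical section of a cusp meeting the boundary is a compact flat orbifold whose
boundary is totally geodesic, so it has either one boundary component or two isometric ones. We choose the
sections so that all these components have the same area. The gluings then match the sections, whence completeness.
\end{proof}

Let $\mu$ be the reflection exchanging $v_1$ and $v_2$. It fixes $o$ and $e$, preserves $P$, inverts $\rho$ and commutes
with $\sigma$. So it permutes the blocks with vertex $o$, together with their vertex vectors. It follows that $\mu$
preserves $K$ and normalizes $W_K\rtimes\Theta$. Lemma~\ref{fold:lem} then shows that
\[
\Gamma=\langle W,\ \Lambda^+,\ \mu s_\nu\rangle
\]
is a lattice.

\paragraph{Walls and diagonals}
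The \emph{tiles} $\gamma X$, for $\gamma\in\Gamma$, tessellate $\HH^4$, and the stabilizer of $X$ is $\Lambda^+$.
The \emph{walls} $\gamma\calK$ are pairwise disjoint or equal. Each tile $\gamma X$ has a well-defined \emph{diagonal}
$\gamma C$. The interior of the diagonal lies in the interior of the tile, and each of its boundary planes is an
entire ridge, contained in a wall.

The element $\eta=\mu s_\nu s_n$ of $\Gamma$ acts as $-1$ on the span of $\nu$ and $n$, which is also the span of
$o$ and $e$. So it preserves $\Pi$, on which it acts as the half-turn $\mu s_o$. This half-turn normalizes
$\Theta$, so it belongs to $\PGL_2(\Q)$. The four tiles around $\Sigma$ are $X$, $\eta X$, $s_nX$ and $s_n\eta X$.
The diagonals of the first two lie in $\Pi$, on opposite sides of $\Sigma$, and those of the other two lie in $s_n\Pi$.

\section{Commensurability classes}\label{classes:section}

This section contains the proof of Theorem~\ref{cusped:teo}. We show that the wall $\calK$ is arithmetic, and for
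almost every prime $p$ we use its commensurator to reglue a finite cover of $\HH^4/\Gamma$ along it. The main point
is that after regluing $\Pi$ is still a union of diagonals.

\paragraph{Arithmetic of the wall}
For $i=1,2,3$ let $w_i$ be the unit vector in the direction of $v_i+e$. These vectors are orthogonal to each other and to
$\nu$, and $\pr n{w_i}=-1$. Let $L\subset\nu^\perp$ be the $\Z$-span of $n,w_1,w_2,w_3$, and set $w_0=n+w_1+w_2+w_3$.
In the basis $w_0,\ldots,w_3$ the quadratic form on $L$ is
\[
-2x_0^2+x_1^2+x_2^2+x_3^2 .
\]
Let $\mathrm O^+(L)$ be the group of automorphisms of $L$ preserving the future cone. Vinberg~\cite{Vi1} showed that
its reflection subgroup has simple roots
\begin{equation}\label{roots:eq}
n,\qquad w_1,\qquad w_2-w_1,\qquad w_3-w_2,\qquad \omega=w_0-2w_3 .
\end{equation}
The Coxeter diagram is linear with labels $\infty,4,3,\infty$. It has no symmetries, so these five reflections generate
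$\mathrm O^+(L)$. The first two roots have norm $1$ and the others have norm $2$, where the norm of $x$ is $\pr xx$.

We have an orthogonal splitting $L=\Z n\oplus E$, where $E$ has basis $\xi_1=n+w_1$, $\xi_2=n+w_2$ and $\omega$.
The vectors $\xi_1$ and $\xi_2$ are light-like, orthogonal to $\omega$, and have product $-1$. So $E$ is an even lattice,
isometric to the lattice of traceless integer $2\times2$ matrices with the form $\tr(xx')$. The real span of $E$
corresponds to $\Sigma$, and its rational light-like lines correspond to the cusps $\Q\cup\{\infty\}$ of $\Theta$.

For a rational isometry $a$ of $L\otimes\Q$, let $\chi(a)$ be $1$ or $-1$ according as the spinor norm of $a$ has even or
odd $2$-adic valuation. Recall that the spinor norm is the homomorphism to $\Q^*/(\Q^*)^2$ which maps $s_x$ to $\pr xx$.
We denote by $\tilde a$ the extension of $a$ to $\R^{4,1}$ with $\tilde a(\nu)=\chi(a)\nu$.

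\begin{lemma}\label{wall:lem}
\begin{enumerate}
\item The stabilizer of $\calK$ in $\Gamma$ is $\{\tilde a:a\in\mathrm O^+(L)\}$.
\item If a rational isometry $a$ maps $n$ to $\pm n$ and preserves $L\otimes\Z_2$, then the determinant of $a$ on
$E\otimes\Q$ is $\chi(a)$. Here $\Z_2$ denotes the $2$-adic integers.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer is generated by $s_n$, $s_{w_1}$, $\Theta$ and $\mu s_\nu$. The group $\langle\Theta,\mu\rangle$ is generated by
the reflections in $w_2-w_1$ and $w_3-w_2$, and by $\sigma\mu$. The latter is the reflection fixing $o,e,v_1,v_2$, so it is $s_\omega$.
The subgroup $\Theta$ consists of the products of an even number of these three reflections. So the stabilizer is generated by
the reflections in the first two roots~(\ref{roots:eq}), and by those in the last three composed with $s_\nu$.
This proves point~1.

Since $\chi(s_n)=1$, in point~2 we can assume that $a$ fixes $n$. In the matrix model of $E$, the isometry $a$ is plus or minus
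the conjugation by some $m\in\mathrm{GL}_2(\Q)$. This conjugation has determinant $1$ and spinor norm $\det m$. It preserves the
ring $M_2(\Z_2)$ generated by $E\otimes\Z_2$, so $\det m$ has even valuation. The isometry $-1$ of $E$ has determinant $-1$ and
spinor norm $-2$. The conclusion follows.
\end{proof}

\paragraph{The twist}
Use the basis $n,w_1,w_2,w_3,\nu$ of $\R^{4,1}$. Let $\mathcal R$ be the ring generated by the matrix entries of the elements of
$\Gamma$, together with $\sqrt c$, $\sqrt{c+1}$ and their inverses. It is finitely generated, so all but finitely many primes belong
to some maximal ideal. Fix an odd prime $p$ and a maximal ideal $\mathfrak m$ containing it, and note that $\mathcal R/\mathfrak m$
is finite. We set
\[
b=p\,\xi_1-\xi_2,\qquad L_0=\{x\in L:\pr xb\in p\Z\},\qquad j=s_bs_n,\qquad g=\tilde\jmath .
\]
We have $\pr bb=2p$, so $s_b(x)=x-\frac1p\pr xb\,b$. Thus $j$ is an involution which preserves $L_0$ and $L\otimes\Z_2$, but not $L$.
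Since $\chi(j)=-1$, the involution $g$ acts as $-1$ on the span of $n$ and $\nu$. In particular it preserves $\Pi$, and it exchanges
the sides of $\calK$. In the matrix model of $E$ the reflection $s_b$ is minus the conjugation by $b$, and $\det b=-p$. So $g$ acts
on $\Pi$ as an element of $\PGL_2(\Q)$ whose determinant is $-p$ modulo squares.

Let $\Gamma'<\Gamma$ be the finite-index subgroup preserving the line spanned by $b$ modulo $\mathfrak m$. For $\gamma\in\Gamma$ we say
that the hyperplane $\gamma\Pi$ is \emph{good} if $\pr{\gamma e}b\in\mathfrak m$. The hyperplane $\Pi$ is good, and $\Gamma'$ permutes the
good hyperplanes. By~(\ref{e:eq}), for $a\in\mathrm O^+(L)$ the hyperplane $\tilde a\Pi$ is good if and only if $an\in L_0$.

\begin{lemma}\label{twist:lem}
\begin{enumerate}
\item The involution $g$ normalizes the stabilizer of $\calK$ in $\Gamma'$.
\item Let $a\in\mathrm O^+(L)$ and suppose that $\tilde a\Pi$ is good. Then there is $a'\in\mathrm O^+(L)$ such that
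$\chi(a')=\chi(a)$, the hyperplane $\tilde a'\Pi$ is good, and $f=\tilde a^{-1}g\,\tilde a'$ preserves $\Pi$ and acts on it as an element
of $\PGL_2(\Q)$ exchanging the sides of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer in point~1 consists of the $\tilde a$ with $a\in\mathrm O^+(L)$ and $aL_0=L_0$. The lattices $L$ and $jL$ are distinct,
integral, and contain $L_0$ with index $p$. The $p$-part of the discriminant group of $L_0$ has order $p^2$, so it is a non-degenerate
plane over $\F_p$, and $L$ and $jL$ correspond to its only two isotropic lines (they are neighbours in the sense of Kneser).
Hence an isometry $a$ preserving $L$ and $L_0$ also preserves $jL$. So $jaj$ preserves $L$ and $L_0$, which proves point~1.

In point~2 we have $an\in L_0$, so $jan$ is a vector of norm $1$ in $L_0$. The reflection in it belongs to $\mathrm O^+(L)$, so $jan$ is
equivalent under $\mathrm O^+(L)$ to $n$ or to $w_1$. Its orthogonal complement in $L\otimes\Z_2$ is even, as that of $n$ is, while
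that of $w_1$ is odd. So there is $a'\in\mathrm O^+(L)$ with $a'n=-jan$, and $\tilde a'\Pi$ is good. Since $\mu$ fixes $n$ and
$\chi(\mu)=-1$, we can arrange that $\chi(a')=\chi(a)$.

Now $f$ acts as $-1$ on the span of $n$ and $\nu$, so it preserves $\Pi$ and maps $o$ to $-o$. By Lemma~\ref{wall:lem} it has
determinant $-1$ on $E\otimes\Q$, so it preserves the orientation of $\Pi$. It permutes the rational light-like lines of $E$, so it acts
on $\Pi$ as an element of $\PGL_2(\Q)$.
\end{proof}

\paragraph{The new lattice}
Let $Y'$ be the closure of the component of $\HH^4\setminus\Gamma'\calK$ containing the interior of $X$, and let $G$ be its stabilizer
in $\Gamma'$. The boundary hyperplanes of $Y'$ have the form $\gamma\calK$ with $\gamma\in\Gamma'$. By point~1 of Lemma~\ref{twist:lem}
we can apply Lemma~\ref{fold:lem} with involutions of the form $\gamma g\gamma^{-1}$, choosing $g$ itself for $\calK$. We get a lattice
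$\Gamma_p$ containing $g$.

\begin{prop}\label{stabilizer:prop}
The stabilizer of $\Pi$ in $\Gamma_p$ acts on $\Pi$ as a non-cocompact lattice $\Delta_p$ contained in $\PGL_2(k)$.
\end{prop}

\begin{proof}
Call \emph{chart} a product $\phi=\gamma_1\gamma_2$ with $\gamma_1\in\Gamma_p$, $\gamma_2\in\Gamma$ and $\gamma_2X\subset Y'$. Say that it is
\emph{good} if $\gamma_2\Pi$ is good. The tiles $\phi X$ form a locally finite tessellation of $\HH^4$, not necessarily face to face, with
finitely many $\Gamma_p$-orbits. Two charts give the same tile if and only if they differ by right multiplication by an element of $\Lambda^+$.

We claim that for each good chart $\phi=\gamma_1\gamma_2$ there is a good chart $\phi f$, where $f$ preserves $\Pi$ and acts on it as an
element of $\PGL_2(\Q)$ exchanging the sides of $\Sigma$. If the wall $\gamma_2\calK$ is not in $\partial Y'$ we take $f=\eta$. Otherwise
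$\gamma_2=\gamma\tilde a$, where $\gamma\in\Gamma'$, $\gamma g\gamma^{-1}\in\Gamma_p$ and $a\in\mathrm O^+(L)$. The hyperplane $\tilde a\Pi$
is good, so Lemma~\ref{twist:lem} provides $a'$ and $f$ with
\[
\phi f=\big(\gamma_1\,\gamma g\gamma^{-1}\big)\big(\gamma\tilde a'\big).
\]
Since $\chi(a')=\chi(a)$, the tiles $\gamma\tilde a'X$ and $\gamma\tilde aX$ are adjacent to $\gamma\calK$ on the same side. So
$\gamma\tilde a'X\subset Y'$, and $\phi f$ is a good chart, as claimed.

We now start from the good chart $1$, and we repeatedly apply the claim and multiply on the right by elements of $\Lambda^+$. All the charts $\phi$
so obtained preserve $\Pi$ and act on it as elements of $\PGL_2(k)$. The union of the diagonals $\phi C$ is closed in $\Pi$ by local finiteness.
It is open because $\Lambda^+$ is transitive on the boundary planes of $C$. So it is the whole of $\Pi$.

An element of $\Gamma_p$ preserving $\Pi$ maps $X$ to one of these tiles $\phi X$. So it belongs to $\phi\Lambda^+$, and
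$\Delta_p<\PGL_2(k)$. Conversely, an element of $\Gamma_p$ mapping one of these tiles to another one preserves $\Pi$. So there are finitely
many $\Delta_p$-orbits of diagonals in $\Pi$. The stabilizer of each is conjugate to a finite-index subgroup of $\Lambda^+$. Hence
$\Delta_p$ is a lattice, and it contains parabolic elements.
\end{proof}

The invariant trace field of $\Delta_p$ is a non-real subfield of the cubic field $k$. So it equals $k$, and $z$ is not real.
(The field $\bar k$ is obtained by reversing orientations.)

\paragraph{Embeddings}
Suppose that $\gamma\in\Gamma_p$ and that $\gamma\Pi$ meets $\Pi$ without being equal to it. Both hyperplanes are unions of diagonals and each tile has
only one diagonal, so a common point lies on a boundary plane of a diagonal, and hence on a wall. On one side of this wall the tessellation
looks near that point like the tessellation of $\Gamma$ near a point of $\Sigma$. So the two hyperplanes make the same angle as $\Pi$ and $s_n\Pi$.
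By~(\ref{e:eq}),
\[
1-\pr e{\gamma e}^2=\delta,\qquad\text{where}\quad\delta=\frac{4c}{(1+c)^2}\neq0 .
\]
Choose an orthonormal basis of $\R^{4,1}$ containing $e$. Take the ring generated by $1/\delta$ and by the matrix entries of the elements of $\Gamma_p$,
and reduce modulo a maximal ideal. The kernel of the reduction has finite index in $\Gamma_p$. Its elements satisfy $\pr e{\gamma e}\equiv1$,
so they either preserve $\Pi$ or map it to a disjoint hyperplane. Let $\Gamma_p^0$ be a torsion-free orientation-preserving subgroup of finite index
in this kernel. Then $\Pi$ projects to an embedded totally geodesic hypersurface $M_p$ of the hyperbolic 4-manifold $\HH^4/\Gamma_p^0$.
By Proposition~\ref{stabilizer:prop}, $M_p$ is an orientable cusped manifold finitely covering $\HH^3/\Delta_p$, so its invariant trace field is $k$.

\paragraph{Conclusion}
It remains to show that the $M_p$ lie in infinitely many commensurability classes. A non-cocompact arithmetic lattice has a quadratic invariant trace
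field~\cite[Chapter~8]{MR}, so $\Delta_p$ is not arithmetic. By Margulis' theorem~\cite[Chapter~10]{MR} its commensurator $\Omega_p$ in $\PGL_2(\C)$
is then a lattice, and in particular it is finitely generated.

The invariant quaternion algebra of every $\Delta_p$ is $M_2(k)$. So, by the Skolem--Noether theorem, an element of $\PGL_2(\C)$ conjugating a
finite-index subgroup of $\Delta_p$ to one of $\Delta_{p'}$ belongs to $\PGL_2(k)$. No orientation-reversing isometry can do this, because
$\bar k\neq k$. It follows that $\Omega_p<\PGL_2(k)$, and that
\[
\det(\Omega_p)\subset k^*/(k^*)^2
\]
is a finite group depending only on the commensurability class of $M_p$. This group contains $\det g=-p$. Since $k$ has odd degree, the numbers $-p$
are pairwise distinct modulo squares in $k$. So each commensurability class contains only finitely many of the $M_p$, and
Theorem~\ref{cusped:teo} is proved.

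\end{document}
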